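\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\qed{{\hspace*{\fill}Q.E.D.\vskip12pt plus 1pt}}
\newcommand\proof{{\noindent\bf Proof.\ }}
\newcommand\sD{{\cal D}}
\newcommand\sE{{\cal E}}
\newcommand\sF{{\cal F}}
\newcommand\sG{{\cal G}}
\newcommand\sK{{\cal K}}
\newcommand\sO{{\cal O}}
\newcommand\bP{{\mathbb P}}
\newcommand\rk{\operatorname{rk}}
\newcommand\Pic{\operatorname{Pic}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\begin{document}
\title{Points of Low Degree and Linear Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $X$ be a curve of genus $g$ over a number field $k$. If $X$ carries a linear series whose degree is small compared with $g$, then the points of low degree on $X$ tend to come from that series. Two instances are well known. Vojta [Vo92] proved that if $\varphi: X \to \bP_1$ has degree $e$ and $g-1 > e(d-1)$, then almost all (i.e., all but finitely many) points $P$ of degree $d$ are {\it contracted}, meaning that $k(\varphi(P)) \ne k(P)$. Debarre and Klassen [DK94] proved that on a smooth plane curve of degree $e \geq 8$ almost all points of degree less than $e$ are cut out by lines through a rational point of the curve. There are related results for maps to curves of higher genus [ST01], for curves on surfaces [Le07], [SV22], and for primitive points [KS24].

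Kadets and Vogt [KV22, Problem 7.9] asked for a theorem of this kind for an arbitrary $g^r_e$. Is there a function $g(r,e,d)$ such that, if $g > g(r,e,d)$, almost all points of degree $d$ are contained in divisors of the series? And can it be chosen so that $r=1$ gives Vojta's theorem and $r=2$ that of Debarre and Klassen?

Our main result (4.2) answers the first question, with the optimal coefficient of $e$ for all $r$ and $d$. For $d > r$ put
$$ c(r,d) = \max_{t \mid d,\ t<d}\ \frac{d/t-1}{\max(1,\lfloor r/t \rfloor)}. $$
If
$$ g-1 > c(r,d)\,e, $$
then almost every point of degree $d$ lies in a divisor of the series or is contracted. The second alternative cannot be dropped in general (2.3). It is not needed if the series is birational. It is also not needed for primitive points, and for these the condition becomes
$$ g-1 > \frac{e(d-1)}{r}. $$
This last bound is sharp whenever $r \mid e$ and $e \geq 3r$. For $r=1$ we recover Vojta's theorem.

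The examples showing optimality are in sect.~2. The proof rests on an estimate for the degree of the bundle $\pi_*(\sO_Z)^*$ attached to a covering of curves $\pi: Z \to B$ (sect.~3). Its ingredients are the nefness of this bundle [PS00] and Kneser's theorem for field extensions [HLX02]. In sect.~4 we construct a suitable covering from any infinite set of points, using Faltings' theorem as in [AH91].

The second question is treated in sect.~5. If all linear series are allowed, the answer is negative (2.4). If one allows all pencils and all base point free birational series, a single formula (5.3) gives Vojta's bound for $r=1$, and for $r=2$ the theorem of Debarre and Klassen for $e=10$ and all $e \geq 12$. It does not give their full statement for $e = 8, 9, 11$.

\tableofcontents

\section{Preliminaries}

\begin{notation}{\rm Throughout, $k$ is a number field and $X$ is a smooth, projective, geometrically connected curve of genus $g$ over $k$. A point of degree $d$ is a closed point $P$ with $[k(P):k]=d$. It is {\it primitive} if there is no field strictly between $k$ and $k(P)$.

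A $g^r_e$ is a line bundle $L$ of degree $e$ on $X$ together with a subspace $V \subset H^0(X,L)$ of dimension $r+1 \geq 2$. Base points are allowed. The associated morphism is $\varphi: X \to \bP_r$. We say that $P$ {\it spans} if no non-zero element of $V$ vanishes at $P$, i.e., if $P$ lies in no divisor of the series. This forces $d > r$.}
\end{notation}

\begin{notation}{\rm For $d>r$ the number $c(r,d)$ is defined as in the introduction. The term $t=1$ gives $c(r,d) \geq (d-1)/r \geq 1$. We have $c(r,d) = (d-1)/r$ if $r \leq 2$ or if $d$ is prime. In all cases $c(r,d) \leq 2(d-1)/(r+1)$, because $t \max(1,\lfloor r/t \rfloor) \geq (r+1)/2$.}
\end{notation}

We shall use the following two results. If $U,W$ are subspaces of a field, $UW$ denotes the span of all products $uw$.

\begin{theorem} {\rm ([Fa94])} Let $W$ be a closed subvariety of an abelian variety over $k$. Then $W(k)$ is a finite union of sets $a_i + A_i(k)$, where $a_i \in W(k)$ and $A_i$ is an abelian subvariety over $k$ with $a_i + A_i \subset W$.
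\end{theorem}

\begin{theorem} {\rm ([HLX02])} Let $K \subset F$ be a finite separable field extension and let $U,W \subset F$ be non-zero $K$-subspaces. Let $H = \{ a \in F \mid aUW \subset UW \}$ be the stabilizer of $UW$, which is an intermediate field. Then
$$ \dim_K UW \geq \dim_K U + \dim_K W - \dim_K H. $$
\end{theorem}

\begin{notation}{\rm Let $\sF$ be a vector bundle on a smooth projective curve and $\lambda$ a real number. Then $\sF^{>\lambda}$ is the part of the Harder-Narasimhan filtration of $\sF$ with slopes $>\lambda$. Every homomorphism $\sF \to \sG$ maps $\sF^{>\lambda}$ into $\sG^{>\lambda}$. The sum of the positive slopes, counted with multiplicity, is $\int_0^\infty \rk \sF^{>\lambda}\, d\lambda$. Hence
$$ \deg \sF \leq \int_0^\infty \rk \sF^{>\lambda}\, d\lambda, $$
with equality if $\sF$ is nef, i.e., has no negative slope.}
\end{notation}

\section{Curves of large genus with many spanning points}

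We begin with the examples which determine the shape of the theorem.

\begin{example}{\rm Let $d>r$ and $a \geq 3$, and put $e=ra$. We construct a curve with a $g^r_e$ such that
$$ g-1 = \frac{e(d-1)}{r} $$
and such that infinitely many primitive points of degree $d$ span and are not contracted.

Take an elliptic curve $E$ with $E(k)$ infinite, and a binary form $f$ of degree $d$ over $k$ with Galois group $S_d$. On $E \times \bP_1$ consider the sections of $\sO_E(a \cdot 0) \boxtimes \sO(d)$ whose restriction to $\{0\} \times \bP_1$ is a multiple of $f$. Their base locus is $\{0\} \times \{f=0\}$, and there the general member is smooth since $f$ has simple roots. So by Bertini the general member $X$ is smooth, and it is geometrically connected since it is ample. It has degree $d$ over $E$ and degree $a$ over $\bP_1$, and adjunction gives $g-1=a(d-1)$. Let $V$ be the pull-back of $H^0(\bP_1,\sO(r))$.

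By Chebotarev's theorem there is a finite set of places of $k$, unramified in the splitting field of $f$, whose Frobenius elements represent all conjugacy classes of $S_d$. Suppose $y \in E(k)$ is close to $0$ at these places. Then the fiber $X_y$ is isomorphic to $X_0$ over each of the corresponding completions. So its Galois group meets every conjugacy class, and hence is $S_d$. This applies to all $y$ in a subgroup of finite index of $E(k)$. Each such $X_y$ is a primitive point of degree $d$ which embeds into $\bP_1$. It is not contracted, and it spans because $r<d$.}
\end{example}

\begin{example}{\rm Fix $d>r$. We show that for infinitely many $e$ there is a curve with a $g^r_e$, of genus
$$ g = c(r,d)\,e + O(1), $$
on which infinitely many points of degree $d$ span and are not contracted.

Let $t$ attain the maximum in the definition of $c(r,d)$. By (2.1) we may assume $t>1$, and then $r \geq 2$. Put $n=d/t$ and $\rho = \max(1,\lfloor r/t \rfloor)$, so that $\rho \leq n-1$ and $t(\rho+1) \geq r+1$. Let $X \subset \bP_1 \times \bP_1$ be a smooth curve on which the two coordinates $u$ and $v$ have degree $n$ and $a$ respectively. Let $L = \sO_X(t-1,\rho)$, and let $V$ be spanned by $r+1$ of the monomials
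$$ u^iv^j, \qquad 0 \leq i < t, \quad 0 \leq j \leq \rho, $$
including $1$, $u$ and $v$. Then $e = n(t-1)+a\rho$ and $g=(n-1)(a-1)$. Thus $g - c(r,d)e$ does not depend on $a$.

By Hilbert's irreducibility theorem, infinitely many fibers of $u^t: X \to \bP_1$ are points of degree $d$. The monomials $u^iv^j$ with $i<t$, $j<n$ form a basis of $k(X)$ over $k(u^t)$, so almost all of these points span. Almost all are not contracted, since $1,u,v \in V$.}
\end{example}

\begin{example}{\rm Contracted points have to be set aside. Let $u: X \to \bP_1$ have degree $t \geq 2$, let $V = u^*H^0(\sO(r))$ and let $n>r$. Infinitely many fibers of the function $u^n$ are points of degree $d=tn$. They span, since their images under $u$ have degree $n$. Here $r$, $e=rt$ and $d$ are fixed, while $g$ can be arbitrarily large.}
\end{example}

\begin{remark}{\rm Take $r=2$, $e \geq 8$ even and $d=e-1$ in (2.1). Then
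$$ g = \frac{e(e-2)}{2}+1 > \binom{e-1}{2}. $$
So a bound $g(2,e,e-1)$ which is valid for every $g^2_e$ exceeds the genus of a smooth plane curve of degree $e$. It therefore cannot imply the theorem of Debarre and Klassen. In this example $\varphi$ maps $X$ onto a conic.}
\end{remark}

\section{Linear series on a branched covering}

In this section $B$ is a smooth, projective, geometrically connected curve over $k$, and $Z$ is an integral projective curve over $k$, possibly singular. We fix a finite morphism $\pi: Z \to B$ of degree $d \geq 2$ and write $K=k(B)$, $F=k(Z)$ and
$$ \sE = \pi_*(\sO_Z)^*. $$
For a line bundle $M$ on $Z$ we have $\deg M = \chi(M)-\chi(\sO_Z)$. So Riemann-Roch on $B$ gives
$$ \deg \pi_*(M) = \deg M - \deg \sE. \eqno (*) $$

We shall compare the slope filtration of $\sE$ with the multiplication in $F$. Such a comparison is used in [PS00, 2.1] and [PS04, 3.8] to factor coverings. Kneser's theorem is used in a similar way to constrain scrollar invariants, see [VV24]. The form of it which we need is the following.

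\begin{lemma} Let $K \subset F$ be any separable field extension of degree $d$. Let $U \subset F$ be a $K$-subspace of dimension $r+1 \geq 2$ which contains $1$ and generates the field $F$ over $K$. Put $c=c(r,d)$.
\begin{enumerate}
\item If $W \subset F$ is a $K$-subspace with $UW \ne F$, then
$$ \dim W \leq \Big(1-\frac{1}{c}\Big) \dim UW. $$
\item $U^m=F$ for every integer $m \geq c$.
\end{enumerate}
If there is no field strictly between $K$ and $F$, the same holds with $c=(d-1)/r$.
\end{lemma}

\proof Let $H \ne F$ be an intermediate field. Write $t=[H:K]$, $n=d/t$ and $\dim_H HU = \rho+1$. Since $1 \in U \not\subset H$, we have $\rho \geq 1$. Since $t(\rho+1) \geq r+1$, we have $\rho \geq \lfloor r/t \rfloor$. Therefore
$$ n-1 \leq c\rho. \eqno (**) $$
If $H=K$, this holds with $c=(d-1)/r$, which will give the last assertion.

(1) We may assume $W \ne 0$. Let $H$ be the stabilizer of $UW$. Then $H \ne F$, and $w = \dim_H UW \leq n-1$. Apply (1.4) over the ground field $H$ to $HU$ and $HW$, whose product is $UW$. Using $(**)$ we get
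$$ \dim_H HW \leq w-\rho \leq w - \frac{n-1}{c} \leq w-\frac{w}{c}. $$
Now multiply by $t$.

(2) Suppose $U^m \ne F$ and let $H \ne F$ be its stabilizer, so that $U^m=(HU)^m$. For $1 \leq j \leq m$ the stabilizer of $(HU)^j$ contains $H$ and stabilizes $(HU)^m$, hence equals $H$. Applying (1.4) over $H$ repeatedly, we find
$$ \dim_H U^m \geq m\rho+1 \geq n, $$
a contradiction. \qed

\begin{theorem} Let $M$ be a line bundle on $Z$ and let $v_0, \ldots, v_r \in H^0(Z,M)$, $r \geq 1$. Suppose that the functions $v_i/v_0$, $0 \leq i \leq r$, are linearly independent over $K$ and generate the field $F$ over $K$. Then
$$ \deg \sE \leq c(r,d) \deg M. $$
If there is no field strictly between $K$ and $F$, then
$$ \deg \sE \leq \frac{d-1}{r} \deg M. $$
\end{theorem}

\proof Let $c$ be the constant in question.

First we check that $\sE$ is nef; for smooth $Z$ this is in [PS00]. Otherwise $\pi_*(\sO_Z)$ contains a semistable bundle $\sG$ of positive degree. Then $\sG$ is ample, and so is its pull-back to the normalization $\tilde Z$ of $Z$. By adjunction this pull-back has a non-zero map to $\sO_{\tilde Z}$, which is impossible.

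Next, dualizing $\sO_B \subset \pi_*(\sO_Z)$ gives a non-zero map $\sE \to \sO_B$. It vanishes on $\sE^{>0}$. Hence
$$ \rk \sE^{>\lambda} < d \qquad \hbox{for all } \lambda \geq 0. $$

Now put $\sF = \pi_*(M)^*$. Each $v_i$ defines a map $\pi_*(\sO_Z) \to \pi_*(M)$, and by transposition a map $\alpha_i: \sF \to \sE$. The generic fibers of $\sF$ and $\sE$ are one-dimensional $F$-vector spaces, and the $\alpha_i$ are $F$-linear. We identify both spaces with $F$ in such a way that $\alpha_0$ is the identity. Then $\alpha_i$ is multiplication by $v_i/v_0$. Let $U \subset F$ be the $K$-span of these functions.

Fix $\lambda \geq 0$ and let $W, W' \subset F$ be the generic fibers of $\sF^{>\lambda}$ and $\sE^{>\lambda}$. Every $\alpha_i$ maps $\sF^{>\lambda}$ into $\sE^{>\lambda}$, so $UW \subset W' \ne F$. By (3.1),
$$ \rk \sF^{>\lambda} \leq \Big(1-\frac{1}{c}\Big) \rk \sE^{>\lambda}. $$
We integrate over $\lambda \geq 0$. By $(*)$, (1.5) and the nefness of $\sE$,
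$$ \deg \sE - \deg M = \deg \sF \leq \Big(1-\frac{1}{c}\Big) \deg \sE. $$
This is the assertion. \qed

\section{Points of degree $d$}

The next proposition is the only arithmetic step in the proof.

\begin{proposition} Let $\Sigma$ be an infinite set of points of degree $d$ on $X$. Then there are a point $P \in \Sigma$, a smooth, projective, geometrically connected curve $B$ over $k$, a point $b \in B(k)$ and an integral curve $Z \subset X \times B$ such that
\begin{enumerate}
\item the projection $\pi: Z \to B$ is finite of degree $d$, and its scheme-theoretic fiber over $b$ is $P$;
\item the projection $Z \to X$ has degree $x>0$;
\item the bundle $\sE = \pi_*(\sO_Z)^*$ satisfies $\deg \sE \geq (g-1)x$.
\end{enumerate}
\end{proposition}

\proof Suppose $Z$ satisfies (1) and (2). By adjunction,
$$ -2\chi(\sO_Z) = Z^2 + (2g-2)x + (2g(B)-2)d. $$
Hence
$$ \deg \sE = d\chi(\sO_B)-\chi(\sO_Z) = (g-1)x + \frac{Z^2}{2}. $$
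So in place of (3) it suffices to arrange $Z^2 \geq 0$.

(I) Suppose that $h^0(\sO_X(P)) \geq 2$ for some $P \in \Sigma$. Then $P$ is the polar divisor of a function $X \to \bP_1 = B$. Let $Z$ be its graph and $b=\infty$. Here $x=1$ and $Z^2=2d$.

(II) Otherwise the classes of the points of $\Sigma$ are distinct $k$-points of the locus $W_d \subset \Pic^d_X$ of effective classes. In particular $\Pic^d_X$ is isomorphic over $k$ to the Jacobian. By (1.3) there are $P \in \Sigma$ and an abelian subvariety $A$ of positive dimension with $[P]+A \subset W_d$. We identify this translate with $A$, so that $[P]$ becomes $0$.

Let $A^\circ \subset A$ be the open neighborhood of $0$ where $h^0=1$. Over the open set of $\Pic^d_X$ where $h^0 \leq 1$, the Abel map from the $d$-th symmetric power of $X$ is a closed immersion. So we obtain a relative effective divisor on $X \times A^\circ$, whose fiber over $a$ is the effective divisor in the class $a$. Let $\sD \subset X \times A$ be its closure. Every component of $\sD$ dominates $A$. Therefore the closed set
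$$ N = \{ a \in A \mid X \times \{a\} \subset \sD \} $$
has codimension at least $2$, and $0 \notin N$.

We claim that $\sD$ is nef. The translates of $\sD$ by elements of $A(\bar k)$ are algebraically equivalent to $\sD$, so it is enough to see that they have no common point. If they had one, $\sD$ would contain $\{p\} \times A$ for some $p \in X(\bar k)$. Looking at the fiber over $0$, we see that $p$ lies over $P$. As $\sD$ is defined over $k$, it would contain $P \times A$. Then all fibers over $A^\circ$ would equal $P$, whereas their classes are distinct. This proves the claim.

By Bertini there is a smooth, geometrically connected curve $B \subset A$ over $k$ which passes through $b=0$ and avoids $N$. (If $\dim A=1$, take $B=A$.) Let $Z$ be the restriction of $\sD$ to $X \times B$. It is finite of degree $d$ over $B$, with fiber $P$ over $b$. Every component of $Z$ contributes to this fiber, with its multiplicity, so $Z$ is integral. We have $x>0$ since the class of the fiber varies, and $Z^2 \geq 0$ since $\sD$ is nef. \qed

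\begin{theorem} Let $X$ be equipped with a $g^r_e$ and let $d>r$.
\begin{enumerate}
\item If $g-1 > c(r,d)\,e$, then almost every point of degree $d$ lies in a divisor of the series or is contracted.
\item If $g-1 > e(d-1)/r$, then almost every primitive point of degree $d$ lies in a divisor of the series.
\end{enumerate}
For no pair $(r,d)$ can the coefficient $c(r,d)$ in (1) be lowered. In (2) equality cannot be allowed if $r \mid e$ and $e \geq 3r$.
\end{theorem}

\proof (1) Suppose that infinitely many points of degree $d$ span and are not contracted. Apply (4.1) to this set. Let $M$ be the pull-back of $L$ to $Z$, so that $\deg M = ex$. Let $v_0, \ldots, v_r$ be the pull-backs of a basis of $V$.

Since $P$ spans, the map $V \otimes \sO_B \to \pi_*(M)$ is injective on the fiber at $b$, hence at the generic point. So the $v_i/v_0$ are linearly independent over $K=k(B)$. Since $P$ is not contracted, the values of the $v_i/v_0$ at $P$ generate $k(P)$ as a $k$-algebra. So for large $m$ the map $S^mV \otimes \sO_B \to \pi_*(M^m)$ is surjective at $b$, hence at the generic point. This says that the $v_i/v_0$ generate $F=k(Z)$ over $K$. Now (4.1) and (3.2) give
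$$ (g-1)x \leq \deg \sE \leq c(r,d)\,ex, $$
contrary to the assumption.

(2) Suppose that infinitely many primitive points of degree $d$ span. For such a point $k(\varphi(P)) \ne k$, so it is not contracted, and we can argue as in (1). It remains to see that there is no field strictly between $K$ and $F$, so that the second part of (3.2) applies.

The map $\pi$ is \'etale at $P$. So $P$ defines a valuation of $F$ whose residue degree over $b$ is $d=[F:K]$. Residue degrees are multiplicative in towers and are bounded by the field degrees. Hence the residue field of an intermediate field $H$ is a subfield of $k(P)$ of degree $[H:K]$ over $k$. As $P$ is primitive, $H=K$ or $H=F$.

The statements on optimality are (2.2) and (2.1). \qed

\begin{corollary} Suppose that $\varphi$ is birational onto its image, or that $d$ is prime. If $d>r$ and $g-1 > c(r,d)\,e$, then almost all points of degree $d$ lie in divisors of the series.
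\end{corollary}

\proof In the first case only finitely many points are contracted. In the second case all points of degree $d$ are primitive. \qed

\section{Birational series and plane curves}

In (2.1) the image of $X$ is a rational normal curve. The bound can be improved when the image has a larger Hilbert function.

\begin{proposition} Let $M$ be a line bundle on $X$ and $U \subset H^0(X,M)$ a subspace. Suppose that $U \to H^0(M \vert P)$ is surjective for infinitely many points $P$ of degree $d$. Then
$$ g \leq \deg M + d + 1 - \dim U. $$
\end{proposition}

\proof Apply (4.1) to these points and let $M_Z$ be the pull-back of $M$ to $Z$. The map $U \otimes \sO_B \to \pi_*(M_Z)$ is surjective at $b$. Its kernel $\sK$ is therefore a subbundle of rank $n = \dim U - d$, and its image has full rank and degree $-\deg \sK$. By $(*)$ and (4.1),
$$ -\deg \sK \leq \deg \pi_*(M_Z) \leq (\deg M - g+1)\,x. $$

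To bound $\deg \sK$ we work over $\bar k$. Choose points $p_1, \ldots, p_n \in X(\bar k)$ which impose independent conditions on the fiber of $\sK$ at $b$, an $n$-dimensional space of sections of $M$. Evaluation at these points is an injective map of sheaves $\sK \to \sO_B^{\oplus n}$. Local sections of $\sK$, viewed as sections of the pull-back of $M$ to $X \times B$, vanish on $Z$. So the $i$-th component of this map vanishes on the divisor $Z \cap (\{p_i\} \times B)$, which has degree $x$. Hence $\deg \sK \leq -nx$. Combining the two inequalities gives $n \leq \deg M - g+1$. \qed

\begin{notation}{\rm For $d>r$ put $m = \lceil c(r,d) \rceil$ and
$$ G(r,e,d) = me+d+1-\sum_{j=0}^{m} \min\big(e,\ j(r-1)+1\big). $$}
\end{notation}

\begin{theorem} Let $X$ be equipped with a base point free $g^r_e$. Suppose that $r=1$ or that $\varphi$ is birational onto its image. If $d>r$ and $g > G(r,e,d)$, then almost every point of degree $d$ lies in a divisor of the series or is contracted.
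\end{theorem}

\proof Let $U$ be the image of $S^mV$ in $H^0(X,L^m)$. Then
$$ \dim U \geq \sum_{j=0}^{m} \min\big(e,\ j(r-1)+1\big). $$
For $r=1$ both sides equal $m+1$, and for $r \geq 2$ this is Castelnuovo's estimate [ACGH85, III.2]. Suppose $P$ spans and is not contracted. Pick $0 \ne v_0 \in V$ and apply (3.1)(2) to the extension $k \subset k(P)$ and the space of values at $P$ of the functions $v/v_0$, $v \in V$. It follows that $U \to H^0(L^m \vert P)$ is surjective. If there are infinitely many such $P$, then (5.1) gives $g \leq G(r,e,d)$. \qed

For $r=1$ we have $m=d-1$ and
$$ G(1,e,d) = e(d-1)+1, $$
which is Vojta's bound. Now let $X$ be a smooth plane curve of degree $e$. For $0 \leq m < e$ one has the identity
$$ g - \Big( me+d+1-\binom{m+2}{2} \Big) = \binom{e-m-1}{2} - d. \eqno (\dagger) $$
Since $\lceil c(2,d) \rceil = \lfloor d/2 \rfloor$, for $3 \leq d < e$ the condition $g > G(2,e,d)$ reads
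$$ \binom{e-\lfloor d/2 \rfloor-1}{2} > d. \eqno (\ddagger) $$
We deduce the theorem of [DK94] in the range stated in the introduction.

\begin{corollary} Let $X$ be a smooth plane curve of degree $e$, where $e=10$ or $e \geq 12$. Then $X$ has only finitely many points of degree at most $e-2$, and almost all points of degree $e-1$ are cut out by lines through a rational point of $X$.
\end{corollary}

\proof A point of degree $d$ imposes independent conditions on forms of degree $d-1$. If $d \leq e/2$, then $\binom{e-d}{2} > d$. So by (5.1) and $(\dagger)$ there are only finitely many points of degree at most $e/2$.

Let $e/2 < d \leq e-1$. The left side of $(\ddagger)$ is at least $e(e-2)/8$ if $e$ is even, and at least $(e-1)(e-3)/8$ if $e$ is odd. By our assumption on $e$ it exceeds $e-1$. Hence by (5.3) almost every point $P$ of degree $d$ lies on a line defined over $k$. The residual divisor on this line has degree $e-d < e/2$, so it belongs to a finite set. If $e-d \geq 2$, it determines the line, and hence $P$. If $e-d=1$, it is a rational point. \qed

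For $e \geq 8$ and $3 \leq d < e$, the inequality $(\ddagger)$ fails only for the four pairs $(e,d) = (8,6)$, $(8,7)$, $(9,8)$ and $(11,10)$. These cases of [DK94] do not follow from (5.3).

\section{Further problems and remarks}

By (4.2) and (2.2), the largest genus of a curve with a $g^r_e$ and infinitely many spanning, non-contracted points of degree $d$ is $c(r,d)e+O(1)$, for $e$ in an arithmetic progression. If $c(r,d)=(d-1)/r$, then (2.1) also gives the constant term.

\begin{problem} Determine the constant term when $c(r,d) > (d-1)/r$.
\end{problem}

We make no claim of optimality for the function $G$.

\begin{problem} What is the best bound for birational series when $d$ and $e$ are of comparable size?
\end{problem}

\begin{remark}{\rm In sects.~3--5 the ground field enters only through (1.3) and the assumption of characteristic $0$. The finiteness statements therefore hold over every finitely generated extension of ${\mathbb Q}$, where Faltings' theorem remains valid.}
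\end{remark}

\end{document}
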